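\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}
\newcommand{\ot}{\otimes}
\newcommand{\uot}{\mathbin{\underline{\otimes}}}
\newcommand{\va}{\varepsilon}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\HM}{{}_H{\cal M}}
\newcommand{\HMH}{{}_H{\cal M}_H}
\newcommand{\HB}{{}_H{\cal M}_H^H}
\newcommand{\YD}{{}_H^H{\cal YD}}
\newenvironment{proof}{{\it Proof.}}{\hfill $\square$ \vskip 4mm}

\begin{document}
\title{On smash products and braided tensor products\\ over quasi-bialgebras without antipode}
\author{Claude}
\date{Autonomous unpublished manuscript}
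\maketitle

\begin{abstract}
For a quasi-Hopf algebra $H$, Albuquerque and Panaite found an isomorphism $A\uot H_0\simeq (A\# H)^j$ of Yetter-Drinfeld algebras and an algebra isomorphism $B^v\# H\simeq B\ot H$. We construct the objects and maps involved over an arbitrary quasi-bialgebra and prove that both isomorphisms hold as soon as $H$ has a preantipode. This hypothesis is equivalent to the second isomorphism, and also to the first one together with faithful exactness of the construction $B\mapsto B^v$. The first isomorphism alone does not force a preantipode, even in finite dimension: every bialgebra is a quotient of a non-Hopf bialgebra for which it holds, and one of these examples has dimension nine.
\end{abstract}

\section*{Introduction}
Let $H$ be a quasi-Hopf algebra and $v:H\to B$ a morphism of associative algebras. Bulacu, Panaite and Van Oystaeyen \cite{bpv} used the antipode to put on the vector space $B$ a structure $B^v$ of algebra in the monoidal category $\HM$. For $v=id_H$ the result is called $H_0$, and it is an algebra in the Yetter-Drinfeld category $\YD$ by \cite{bn}. A left $H$-module algebra $A$ now gives two algebras in $\HM$. One is a twisted tensor product $A\diamond H_0$, and the other is $(A\# H)^j$, where $j(h)=1\# h$. Albuquerque and Panaite \cite[Proposition 3.2, Theorem 4.7]{ap} proved that a canonical map $\Pi$ identifies them, and that
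\[
\Pi :A\uot H_0\longrightarrow (A\# H)^j
\]
is an isomorphism of algebras in $\YD$ when $A$ is an algebra in $\YD$. They also obtained an algebra isomorphism $\psi :B^v\# H\to B\ot H$, see \cite[Theorem 5.4]{ap}.

Later work explained these constructions categorically. The closest to ours is that of Sak\'alo\v{s} \cite{sak}. He describes $H_0$ as an end in a closed monoidal category, and derives its structure in the centre, together with a counterpart of $\Pi$, from a representability hypothesis. He verifies that hypothesis for rigid categories and for quasi-Hopf algebras with bijective antipode. Shimizu \cite{shi} studies the right adjoint of the action of a finite tensor category on an indecomposable exact module category, and shows that it is faithful and exact. See also \cite{ss} for another description of $H_0$, and \cite{flp} for the general consequences of projection formulas.

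Our purpose is to find how much of the antipode these isomorphisms need. Over any quasi-bialgebra, the smash product functor has a right adjoint, which we take as the definition of $B^v$. It comes from a functor $\Ad$ from $H$-bimodules to left $H$-modules, and the maps $\Pi$ and $\psi$ are always defined. Our main result, Theorem \ref{main}, states that the following are equivalent, with no finiteness assumption:
\begin{itemize}
\item $H$ has a preantipode in the sense of Saracco \cite{sar1};
\item $\Pi$ is an isomorphism for every $A$, and $\Ad$ is faithfully exact;
\item $\psi$ is an isomorphism for every $B$, or just for $B=H$.
\end{itemize}
Faithful exactness is automatic in \cite{ap}, because there $B^v$ has the same underlying space as $B$. We characterize this literal form of the theorem too: it holds exactly when $H$ has an antipode $(S,\alpha ,\beta )$ with $S$ not necessarily bijective (Theorem \ref{literal}).

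One would like the bijectivity of $\Pi$ alone to imply that $H$ has a preantipode. In the last section we prove this for finite dimensional semisimple $H$ over an algebraically closed field, and disprove it in general. The isomorphism holds for every commutative bialgebra without zero divisors. Moreover, every bialgebra $K$ is a quotient of a non-Hopf bialgebra of dimension $4\dim K+5$ for which it holds (Theorem \ref{universal}). For $K=k$ this is a hereditary algebra of dimension nine.

\section{Preliminaries}
All vector spaces are over a field $k$, and $\ot$ and $\Hom$ without subscripts are taken over $k$. A quasi-bialgebra \cite{d} is a unital associative algebra $H$ with algebra maps $\Delta :H\to H\ot H$, $\va :H\to k$ and an invertible $\Phi \in H^{\ot 3}$, such that $\va$ is a counit for $\Delta$, applying $\va$ to any leg of $\Phi$ gives $1\ot 1$, and
\begin{gather}
(id\ot \Delta )(\Delta (h))\,\Phi =\Phi \,(\Delta \ot id)(\Delta (h)),\label{q1}\\
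(1\ot \Phi )(id\ot \Delta \ot id)(\Phi )(\Phi \ot 1)=(id\ot id\ot \Delta )(\Phi )(\Delta \ot id\ot id)(\Phi ).\label{q2}
\end{gather}
We write $\Delta (h)=h_1\ot h_2$, $\Phi =X^1\ot X^2\ot X^3=Y^1\ot Y^2\ot Y^3$, $\Phi ^{-1}=x^1\ot x^2\ot x^3$ and $H^+=\ker \va$.

By an {\it antipode} we mean an anti-algebra map $S:H\to H$, not necessarily bijective, together with $\alpha ,\beta \in H$ such that
\begin{gather}
S(h_1)\alpha h_2=\va (h)\alpha ,\qquad h_1\beta S(h_2)=\va (h)\beta ,\label{a1}\\
X^1\beta S(X^2)\alpha X^3=1,\qquad S(x^1)\alpha x^2\beta S(x^3)=1.\label{a2}
\end{gather}
As in \cite{ap}, the name {\it quasi-Hopf algebra} is reserved for the case of bijective $S$. A {\it preantipode} (\cite{sar1}; the dual notion is due to \cite{arp}) is a linear map $\sigma :H\to H$ such that, for all $g,h\in H$,
\begin{equation}
h_1\sigma (gh_2)=\va (h)\sigma (g)=\sigma (h_1g)h_2,\qquad X^1\sigma (X^2)X^3=1.\label{pre}
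\end{equation}
An antipode gives the preantipode $\sigma (h)=\beta S(h)\alpha$. A preantipode of an ordinary bialgebra is an antipode in the usual sense. Such an antipode need not be bijective \cite{tak}.

The category $\HMH$ of bimodules is monoidal under $\ot$, with diagonal actions and with conjugation by $\Phi$ as associativity constraint. We view a left or right module as a bimodule on which the missing action is given by $\va$. In this way $\HM$ is a monoidal subcategory of $\HMH$. The letter $H$ stands for the regular bimodule and $H_\ell$ for the left regular module. In composites of morphisms we omit the associativity constraints, and we denote an identity morphism by its object.

The bimodule $H$ is a coalgebra in $(\HMH ,\ot )$. Its right comodules are the quasi-Hopf bimodules of \cite{hn}, which form a category $\HB$. The cofree comodule on a bimodule $M$ is $M\ot H$, with coaction
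\begin{equation}
m\ot h\mapsto (x^1mX^1\ot x^2h_1X^2)\ot x^3h_2X^3.\label{cofree}
\end{equation}

\begin{theorem}[\cite{sar1}]\label{structure}
The functor $\HM \to \HB$, $V\mapsto V\ot H$, is an equivalence if and only if $H$ has a preantipode.
\end{theorem}

A left $H$-module algebra is an algebra $A$ in $\HM$. Its smash product \cite{bpv} is the associative algebra $A\# H=A\ot H$ with multiplication
\[
(a\# h)(a'\# h')=(x^1\cdot a)(x^2h_1\cdot a')\# x^3h_2h'.
\]
The maps $j:H\to A\# H$ and $\rho :A\# H\to (A\# H)\ot H$ given by $j(h)=1\# h$ and $\rho (a\# h)=(x^1\cdot a\# x^2h_1)\ot x^3h_2$ are algebra maps.

We use Majid's description \cite{majid} of $\YD$ as the weak centre of $\HM$. An object is a left module $C$ with $H$-linear maps $c_{C,V}:C\ot V\to V\ot C$, natural in $V$, such that $c_{C,k}=id$ and $c_{C,V\ot W}=(V\ot c_{C,W})(c_{C,V}\ot W)$. In terms of the coaction, $c_{C,V}(m\ot u)=m_{(-1)}\cdot u\ot m_{(0)}$. The tensor product has $c_{C\ot C',V}=(c_{C,V}\ot C')(C\ot c_{C',V})$. If $A$ is an algebra in $\HM$ and $C$ is an algebra in $\YD$, then $A\diamond C$ is the algebra $A\ot C$ in $\HM$ with multiplication
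\[
(\mu _A\ot \mu _C)(A\ot c_{C,A}\ot C),
\]
see \cite[Section 2]{ap}. If $A$ is also an algebra in $\YD$, this is the braided tensor product $A\uot C$, an algebra in $\YD$.

\section{The module algebra $B^v$ over a quasi-bialgebra}
From now on $H$ is an arbitrary quasi-bialgebra. Consider the functor
\[
L:\HM \to \HMH ,\qquad L(V)=V\ot H.
\]
We have $L(V)\ot _HM\simeq V\ot M$, and the associativity constraint makes $L$ a strong monoidal functor with values in $(\HMH ,\ot _H,H)$, cf.\ \cite{sch1}. Algebras in the latter category are the pairs $(B,v)$ consisting of an associative algebra and an algebra map $v:H\to B$. The image under $L$ of a module algebra $A$ is $(A\# H,j)$.

For a bimodule $M$ put
\[
\Ad (M)=\{f\in \Hom (H,M)\mid f(h_1g)h_2=hf(g)\ \mbox{for all}\ g,h\in H\}.
\]
This is a left $H$-module via $(h\triangleright f)(g)=f(gh)$. The next lemma is the bimodule version of an adjunction used in \cite{sar2}.

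\begin{lemma}\label{adj}
The functor $\Ad$ is right adjoint to $L$, with counit
\[
\ev _M:\Ad (M)\ot H\to M,\qquad f\ot h\mapsto f(1)h.
\]
In particular, $\Ad (M)\simeq \Hom _{H\mbox{-}H}(L(H_\ell ),M)$ as vector spaces.
\end{lemma}
\begin{proof}
The map $\ev _M$ is a bimodule map, by the defining condition with $g=1$. Given a bimodule map $\phi :V\ot H\to M$, put $\theta (u)(g)=\phi (g\cdot u\ot 1)$. Then $\theta$ is an $H$-linear map $V\to \Ad (M)$ with $\ev _M(\theta \ot H)=\phi$. It is the only one, because $H$-linearity forces $\theta (u)(g)=\theta (g\cdot u)(1)$.
\end{proof}

\begin{proposition}\label{Bv}
For an algebra map $v:H\to B$, the module $B^v:=\Ad (B)$ is a left $H$-module algebra with unit $g\mapsto \va (g)1$ and multiplication
\begin{equation}
(f*f')(g)=f(X^1g_1)f'(X^2g_2)v(X^3).\label{star}
\end{equation}
The functor $(B,v)\mapsto B^v$ is right adjoint to $A\mapsto (A\# H,j)$. The counit is the algebra map $\ev _B:B^v\# H\to B$, and the unit is
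\[
i_0:A\to (A\# H)^j,\qquad i_0(a)(g)=g\cdot a\# 1.
\]
If $H$ is a quasi-Hopf algebra, then $B^v$ is naturally isomorphic to the module algebra of the same name in \cite{bpv}, compatibly with the maps $i_0$.
\end{proposition}
\begin{proof}
The right adjoint of a strong monoidal functor is lax monoidal, and the adjunction lifts to algebras \cite{kelly}. The resulting multiplication on $\Ad (B)$ corresponds under Lemma \ref{adj} to the bimodule map
\[
(f\ot f')\ot h\mapsto f(X^1)f'(X^2)v(X^3h),
\]
which gives (\ref{star}). For a quasi-Hopf algebra, \cite[Proposition 2.9]{bpv} states that, with $B^v$ and $i_0$ as defined there, every module algebra map $A\to B^v$ equals $w\circ i_0$ for a unique algebra map $w:A\# H\to B$ with $w\circ j=v$. So that construction is a right adjoint of the same functor, with unit $i_0$.
\end{proof}

We write $H_0=\Ad (H)$, and $j_*:H_0\to (A\# H)^j$ for the module algebra map $f\mapsto j\circ f$. For a left module $V$ and a bimodule $M$, let
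\[
\Pi _{V,M}:V\ot \Ad (M)\to \Ad (V\ot M)
\]
be the unique $H$-linear map with
\begin{equation}
\ev _{V\ot M}(\Pi _{V,M}\ot H)=V\ot \ev _M.\label{defpi}
\end{equation}
It is natural in $V$ and $M$, and Lemma \ref{adj} gives
\begin{gather}
\Pi _{V,M}(u\ot f)(g)=X^1g_1\cdot u\ot f(X^2g_2)X^3,\label{formpi}\\
\Pi _{V\ot W,M}=\Pi _{V,W\ot M}(V\ot \Pi _{W,M}).\label{comppi}
\end{gather}
We abbreviate $\Pi _{V,H}$ to $\Pi _V$. For a module algebra $A$, comparing (\ref{star}) and (\ref{formpi}) shows that $\Pi _A:A\ot H_0\to (A\# H)^j$ is given by
\begin{equation}
\Pi _A(a\ot f)=i_0(a)*j_*(f).\label{ij}
\end{equation}
Thus $\Pi _A$ is the only possible algebra morphism from a twisted tensor product of $A$ and $H_0$ that extends $i_0$ and $j_*$. For a quasi-Hopf algebra it is the map $\Pi$ of \cite{ap}.

\begin{definition}
The quasi-bialgebra $H$ is called admissible if $\Pi _A$ is bijective for every left $H$-module algebra $A$.
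\end{definition}

Any module $V$ is a direct summand of the module algebra $k\oplus V$ with $V^2=0$. Hence $H$ is admissible if and only if all the maps $\Pi _V$ are bijective.

\section{An isomorphism $A\uot H_0\simeq (A\# H)^j$ for admissible quasi-bialgebras}
We show here that bijectivity of the linear maps $\Pi _A$ is enough to recover all the structure. The method is that of \cite[Sections 4 and 6]{sak}. We give the details because our half-braidings need not be invertible.

Let $A$ be a module algebra and $D=(A\# H)^j$. Tensoring $\ev _{A\# H}$ over $H$ with a left module $U$ gives a natural map $\tau ^A_U:D\ot U\to A\ot U$. For $A=k$ this is the map $\tau _U:H_0\ot U\to U$, $f\ot u\mapsto f(1)\cdot u$. Since $\ev _{A\# H}$ is multiplicative, we have
\begin{equation}
\tau ^A_U(\mu _D\ot U)=(\mu _A\ot U)(A\ot \tau ^A_U)\,\tau ^A_{D\ot U}.\label{multD}
\end{equation}
In particular, the multiplication $\mu$ of $H_0$ satisfies
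\begin{equation}
\tau _U(\mu \ot U)=\tau _U\,\tau _{H_0\ot U}=\tau _U(H_0\ot \tau _U),\label{multH}
\end{equation}
where the last equality is naturality. Also, (\ref{defpi}) gives
\begin{equation}
\tau ^A_U(\Pi _A\ot U)=A\ot \tau _U.\label{taupi}
\end{equation}

Assume that $H$ is admissible. Bimodule maps $L(W)\to L(V)$ are the same as natural transformations $W\ot -\to V\ot -$ of endofunctors of $\HM$. By Lemma \ref{adj} and the bijectivity of $\Pi _V$, we obtain a bijection
\begin{equation}
\Hom _H(W,V\ot H_0)\to \Nat (W\ot -,V\ot -),\qquad \theta \mapsto \big((V\ot \tau _U)(\theta \ot U)\big)_U.\label{transform}
\end{equation}
We call the image of $\theta$ its {\it transform}.

\begin{proposition}\label{H0}
Let $H$ be admissible, and let $c_V:H_0\ot V\to V\ot H_0$ be the morphism determined by
\begin{equation}
(V\ot \tau _U)(c_V\ot U)=\tau _{V\ot U}\quad \mbox{for all } U.\label{defc}
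\end{equation}
With $c_{H_0,V}=c_V$, the module algebra $H_0$ is an algebra in $\YD$.
\end{proposition}
\begin{proof}
It suffices to compare transforms. Naturality of $c_V$ follows from that of $\tau$, and $c_k=id$. By (\ref{defc}), applied twice, the transform of $(V\ot c_W)(c_V\ot W)$ is $\tau _{V\ot W\ot U}$, so this morphism is $c_{V\ot W}$. The unit of $H_0$ acts through $\tau$ as the identity, so it is a morphism in $\YD$. Finally, the transform of $(V\ot \mu )(c_V\ot H_0)(H_0\ot c_V)$ is, by (\ref{multH}) and (\ref{defc}),
\begin{align*}
(V\ot \tau _U)\,&\tau _{V\ot H_0\ot U}(H_0\ot c_V\ot U)\\
&=\tau _{V\ot U}(H_0\ot V\ot \tau _U)(H_0\ot c_V\ot U)\\
&\overset{(\ref{defc})}{=}\tau _{V\ot U}(H_0\ot \tau _{V\ot U})
\overset{(\ref{multH})}{=}\tau _{V\ot U}(\mu \ot V\ot U).
\end{align*}
This is the transform of $c_V(\mu \ot V)$, so $\mu$ is a morphism in $\YD$.
\end{proof}

\begin{theorem}\label{iso}
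Let $H$ be admissible, $A$ a left $H$-module algebra and $D=(A\# H)^j$.\\
(i) The map $\Pi _A:A\diamond H_0\to D$ is an isomorphism of left $H$-module algebras.\\
(ii) If $A$ is an algebra in $\YD$, there are unique $H$-linear maps $c_{D,V}:D\ot V\to V\ot D$ such that
\begin{equation}
(V\ot \tau ^A_U)(c_{D,V}\ot U)=(c_{A,V}\ot U)\,\tau ^A_{V\ot U}\quad \mbox{for all } U.\label{defcD}
\end{equation}
They make $D$ an algebra in $\YD$, and $\Pi _A:A\uot H_0\to D$ is an isomorphism of algebras in $\YD$.
\end{theorem}
\begin{proof}
Identify the modules $D$ and $A\ot H_0$ by $\Pi _A$. The units correspond by (\ref{ij}), and $\tau ^A_U=A\ot \tau _U$ by (\ref{taupi}). By (\ref{multD}), the transform of $\mu _D$ is
\begin{align*}
(\mu _A\ot \tau _U)&(A\ot \tau _{A\ot H_0\ot U})\\
&\overset{(\ref{defc})}{=}(\mu _A\ot \tau _U\tau _{H_0\ot U})(A\ot c_A\ot H_0\ot U)\\
&\overset{(\ref{multH})}{=}(A\ot \tau _U)(\mu _A\ot \mu \ot U)(A\ot c_A\ot H_0\ot U).
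\end{align*}
Hence $\mu _D$ is the multiplication of $A\diamond H_0$, which proves (i).

The left side of (\ref{defcD}) is the transform of $c_{D,V}$, viewed as a map into $(V\ot A)\ot H_0$. So $c_{D,V}$ exists and is unique. By (\ref{defc}), the right side is the transform of $(c_{A,V}\ot H_0)(A\ot c_V)$. Thus $c_{D,V}$ is the half-braiding of $A\uot H_0$, and (ii) follows.
\end{proof}

\begin{remark}{\em
For a quasi-Hopf algebra these are the structures considered in \cite{ap}. Indeed, both $c_A$ and the twisting map used there equal $\Pi _A^{-1}\mu _D(j_*\ot i_0)$. Taking $A=k\oplus V$ shows that our $H_0$ carries the coaction of \cite{bn}. The two coactions on $(A\# H)^j$ then agree, since $\Pi _A$ is colinear for both.}
\end{remark}

\section{Preantipodes and an algebra isomorphism $B^v\# H\simeq B\ot H$}
For a bimodule $M$, let $\psi _M=(\ev _M\ot H)(\Ad (M)\ot \Delta )$ be the morphism in $\HB$ that corresponds to $\ev _M$ by cofreeness. Explicitly,
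\[
\psi _M:\Ad (M)\ot H\to M\ot H,\qquad f\ot h\mapsto f(x^1)x^2h_1\ot x^3h_2.
\]
For a pair $(B,v)$ we have $\psi _B=(\ev _B\ot H)\rho$, so $\psi _B:B^v\# H\to B\ot H$ is an algebra map. In the model of \cite{bpv} for a quasi-Hopf algebra, $\ev _B(b\# h)=v(X^1)b\,v(S(X^2)\alpha X^3h)$, and $\psi _B$ becomes the map $\psi$ of \cite[Corollary 5.2]{ap}.

We say that $\Ad$ is {\it faithfully exact} if it is exact and $\Ad (M)\neq 0$ whenever $M\neq 0$.

\begin{proposition}\label{suff}
If $H$ has a preantipode, then all the maps $\psi _M$ and $\Pi _{V,M}$ are bijective, and $\Ad$ is faithfully exact.
\end{proposition}
\begin{proof}
For a left module $V$, the bijection of Lemma \ref{adj} factors as
\begin{align*}
\Hom _H(V,\Ad (M))&\longrightarrow \Hom _{\HB }(V\ot H,\Ad (M)\ot H)\\
&\longrightarrow \Hom _{\HB }(V\ot H,M\ot H)\simeq \Hom _{H\mbox{-}H}(V\ot H,M),
\end{align*}
where the second arrow is composition with $\psi _M$. By Theorem \ref{structure}, the first arrow is bijective and every object of $\HB$ is isomorphic to some $V\ot H$. So $\psi _M$ is an isomorphism by Yoneda's lemma. It is natural in $M$, and $-\ot H$ is faithfully exact on vector spaces, hence $\Ad$ is faithfully exact. Finally, (\ref{defpi}) gives $\psi _{V\ot M}(\Pi _{V,M}\ot H)=V\ot \psi _M$, so $\Pi _{V,M}$ is bijective.
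\end{proof}

For the converses we use the right $H$-module
\[
N=k\ot _HL(H_\ell )=(H\ot H)/\Delta (H^+)(H\ot H).
\]
Write $[g,h]$ for the class of $g\ot h$. Then $[g,h]z=[g,hz]$ and
\begin{equation}
[z_1g,z_2h]=\va (z)[g,h]\label{relN}
\end{equation}
for all $z\in H$. By (\ref{q1}) and (\ref{relN}), we have a bimodule map
\[
\kappa :L(H_\ell )\to H_\ell \ot N,\qquad \kappa (g\ot h)=X^1g_1\ot [X^2g_2,X^3h].
\]
The following lemma is a mirror image of the construction of the preantipode in \cite{sar1}.

\begin{lemma}\label{kappa}
If $\kappa$ is bijective, then $H$ has a preantipode.
\end{lemma}
\begin{proof}
The map $\pi =(\va \ot id)\kappa ^{-1}:H_\ell \ot N\to H$ is a bimodule map. So $\pi (y\ot [g,h])=y\sigma (g)h$, where $\sigma (g)=\pi (1\ot [g,1])$. Relation (\ref{relN}) gives $\sigma (z_1g)z_2=\va (z)\sigma (g)$, and $\pi \kappa (1\ot 1)=1$ gives $X^1\sigma (X^2)X^3=1$. For $z\in H$, the map $\kappa$ intertwines the operators
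\[
g\ot h\mapsto gz\ot h\qquad \mbox{and}\qquad y\ot [g,h]\mapsto yz_1\ot [gz_2,h].
\]
Composing the first with $\va \ot id$ gives $\va (z)(\va \ot id)$. Hence composing the second with $\pi$ gives $\va (z)\pi$, that is, $z_1\sigma (gz_2)=\va (z)\sigma (g)$.
\end{proof}

\begin{proposition}\label{necpi}
If $H$ is admissible and $\Ad$ is faithfully exact, then $\kappa$ is bijective.
\end{proposition}
\begin{proof}
By Lemma \ref{adj}, $L(H_\ell )$ is a projective generator of $\HMH$. So every bimodule has a presentation $L(W')\to L(W)\to M\to 0$ with $W$ and $W'$ free. Admissibility and (\ref{comppi}) show that $\Pi _{V,L(W)}$ and $\Pi _{V,L(W')}$ are bijective. The source and target of $\Pi _{V,M}$ are exact functors of $M$, hence $\Pi _{V,M}$ is bijective for all $V$ and $M$.

We claim that, for every right module $Q$, composition with $\kappa$ is a bijection
\begin{equation}
\Hom _{H\mbox{-}H}(H_\ell \ot N,H_\ell \ot Q)\to \Hom _{H\mbox{-}H}(L(H_\ell ),H_\ell \ot Q).\label{kstar}
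\end{equation}
The left action on $Q$ is trivial, so the elements $f\in \Ad (Q)$ correspond to the right $H$-linear maps $N\to Q$, by $[g,h]\mapsto f(g)h$. Let $T$ be the vector space $H$ with trivial left action. Bijectivity of $\Pi _{T,Q}$ says that each right $H$-linear map $N\to T\ot Q$ comes from a unique element $\xi =\sum _iu^i\ot f^i$ of $H\ot \Ad (Q)$. Therefore each bimodule map $H_\ell \ot N\to H_\ell \ot Q$ has the form
\[
\phi _\xi (y\ot [g,h])=\sum _iyu^i\ot f^i(g)h
\]
for a unique $\xi$. Now
\[
\phi _\xi \kappa (g\ot 1)=\sum _iX^1g_1u^i\ot f^i(X^2g_2)X^3\overset{(\ref{formpi})}{=}\Pi _{H_\ell ,Q}(\xi )(g).
\]
Thus (\ref{kstar}) is identified with the bijection $\Pi _{H_\ell ,Q}$, and the claim is proved.

Free bimodules have the form $H_\ell \ot Q$. Since $L(H_\ell )$ is projective, there are bimodule maps $\iota :L(H_\ell )\to H_\ell \ot Q$ and $r:H_\ell \ot Q\to L(H_\ell )$ with $r\iota =id$. By the claim, $\iota =\phi \kappa$ for some bimodule map $\phi$. Then $\kappa '=r\phi$ satisfies $\kappa '\kappa =id$, hence $(\kappa \kappa ')\kappa =\kappa$. Injectivity of (\ref{kstar}) for $Q=N$ gives $\kappa \kappa '=id$.
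\end{proof}

\begin{proposition}\label{necpsi}
If $\psi _H:H_0\# H\to H\ot H$ is bijective, then $H$ has a preantipode.
\end{proposition}
\begin{proof}
For $M\in \HB$, the coaction induces a natural map $\eta _M:M\to (M/MH^+)\ot H$. If $M=V\ot H$ with $V$ a left module, then $M/MH^+\simeq V$ and $\eta _M$ becomes the identity. Since $\psi _H$ is an isomorphism in $\HB$, the map $\eta _{H\ot H}$ is bijective. By (\ref{cofree}), it is given by
\[
g\ot h\mapsto \overline{x^1gX^1\ot x^2h_1X^2}\ot x^3h_2X^3,
\]
where the bar denotes the class modulo $(H\ot H)\Delta (H^+)$. This subspace is a left ideal of $H\ot H$, so we may multiply on the left by $\Phi$. It follows that
\[
g\ot h\mapsto \overline{gX^1\ot h_1X^2}\ot h_2X^3
\]
is bijective. After reversing the order of the tensor factors, this is the map $\kappa$ of the quasi-bialgebra $H^{op,cop}$, whose reassociator is $X^3\ot X^2\ot X^1$. By Lemma \ref{kappa}, $H^{op,cop}$ has a preantipode. The conditions (\ref{pre}) are the same for $H^{op,cop}$ as for $H$.
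\end{proof}

\begin{theorem}\label{main}
For a quasi-bialgebra $H$ the following are equivalent:\\
(i) $H$ has a preantipode;\\
(ii) $\Pi _A:A\ot H_0\to (A\# H)^j$ is bijective for every left $H$-module algebra $A$, and $\Ad$ is faithfully exact;\\
(iii) $\psi _B:B^v\# H\to B\ot H$ is an algebra isomorphism for every algebra map $v:H\to B$;\\
(iv) $\psi _H:H_0\# H\to H\ot H$ is an algebra isomorphism.\\
Under these conditions $H_0$ is an algebra in $\YD$, and $A\diamond H_0\simeq (A\# H)^j$ as algebras in $\HM$ for every left $H$-module algebra $A$. If $A$ is an algebra in $\YD$, then $A\uot H_0\simeq (A\# H)^j$ as algebras in $\YD$.
\end{theorem}
\begin{proof}
By Proposition \ref{suff}, (i) implies (ii) and (iii). Proposition \ref{necpi} and Lemma \ref{kappa} show that (ii) implies (i). Statement (iv) is a special case of (iii), and it implies (i) by Proposition \ref{necpsi}. The last assertions are Proposition \ref{H0} and Theorem \ref{iso}.
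\end{proof}

We next determine when $\Ad (M)$ can be realized on the vector space $M$, as happens in \cite{bpv} and \cite{ap}. The idea of extracting an antipode from the freeness of a module such as $N$ is due to Schauenburg \cite{sch2}.

\begin{theorem}\label{literal}
For a quasi-bialgebra $H$ the following are equivalent:\\
(i) $H$ has an antipode $(S,\alpha ,\beta )$, with $S$ not necessarily bijective;\\
(ii) $H$ is admissible, and there is a linear isomorphism $\Ad (M)\simeq M$ natural in the bimodule $M$.
\end{theorem}
\begin{proof}
Under either condition, Theorem \ref{main} and Proposition \ref{necpi} show that $H$ is admissible, that it has a preantipode $\sigma$, and that $\kappa$ is bijective. So $\Ad$ is represented by $H_\ell \ot N$, while the forgetful functor is represented by the free bimodule of rank one. These two bimodules are isomorphic if and only if $N\simeq H$ as right modules; for the forward implication, apply $k\ot _H-$. It remains to prove that $N\simeq H$ if and only if $H$ has an antipode.

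We first show that any preantipode satisfies
\begin{equation}
[x^1,x^2\sigma (gx^3)]=[g,1]\quad \mbox{for all } g\in H.\label{key}
\end{equation}
For $g=1$ we have
\begin{align*}
[x^1,x^2\sigma (x^3)]&\overset{(\ref{relN})}{=}[X^1_1x^1,\;X^1_2x^2\sigma (X^2x^3)X^3]\\
&\overset{(\ref{q2})}{=}[x^1Y^1,\;x^2X^1Y^2_1\sigma (x^3_1X^2Y^2_2)x^3_2X^3Y^3]\\
&\overset{(\ref{pre})}{=}[1,X^1\sigma (X^2)X^3]=[1,1].
\end{align*}
For arbitrary $g$ we have
\begin{align*}
[x^1,x^2\sigma (gx^3)]&\overset{(\ref{relN})}{=}[(g_1)_1x^1,\;(g_1)_2x^2\sigma (g_2x^3)]\\
&\overset{(\ref{q1})}{=}[x^1g_1,\;x^2(g_2)_1\sigma (x^3(g_2)_2)]\overset{(\ref{pre})}{=}[x^1g,x^2\sigma (x^3)].
\end{align*}
Applying the well defined operator $[y,h]\mapsto [yg,h]$ to the case $g=1$ now gives (\ref{key}).

Suppose that $(S,\alpha ,\beta )$ is an antipode, and take $\sigma (g)=\beta S(g)\alpha$. Define right $H$-linear maps $\phi :N\to H$ and $\chi :H\to N$ by
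\begin{equation}
\phi ([g,h])=S(g)\alpha h,\qquad \chi (h)=[x^1,x^2\beta S(x^3)h].\label{phichi}
\end{equation}
Then $\phi \chi =id$ by (\ref{a2}), and $\chi \phi =id$ by (\ref{key}).

Conversely, let $\phi :N\to H$ be an isomorphism of right modules. It turns the operator $[y,h]\mapsto [yg,h]$ into left multiplication by an element $S(g)$, and $S$ is an anti-algebra map. With $\alpha =\phi ([1,1])$ we get $\phi ([g,h])=S(g)\alpha h$, so (\ref{relN}) gives the first relation in (\ref{a1}). The map $[g,h]\mapsto \sigma (g)h$ is well defined and right $H$-linear. Hence it equals $\beta \phi (-)$ for some $\beta \in H$, and $\sigma (g)=\beta S(g)\alpha$. From (\ref{pre}) we obtain the first relation in (\ref{a2}), as well as $z_1\beta S(z_2)\phi (n)=\va (z)\beta \phi (n)$ for all $z\in H$, $n\in N$. As $\phi$ is onto, this is the second relation in (\ref{a1}). Finally, define $\chi$ by (\ref{phichi}). Then $\chi \phi =id$ by (\ref{key}), so $\phi \chi =id$, which is the second relation in (\ref{a2}).
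\end{proof}

\section{Some admissible bialgebras}
We now ask whether admissibility by itself implies the existence of a preantipode. In the semisimple case it does.

\begin{proposition}\label{semisimple}
Let $H$ be a finite dimensional semisimple quasi-bialgebra over an algebraically closed field. Then $H$ is admissible if and only if it has a preantipode.
\end{proposition}
\begin{proof}
By Theorem \ref{main}, we only have to show that $\Ad$ is faithfully exact when $H$ is admissible. Every bimodule is a direct sum of simple bimodules $\Hom (U,V)$, with $U$ and $V$ simple modules. So $\Ad$ is exact, and we must show that it is nonzero on each $\Hom (U,V)$.

Let $V$ be simple. Choose simple modules $U_0,U_1,\dots$ with $U_{i+1}\subseteq V\ot U_i$. Some isomorphism class repeats, so $U\subseteq V^{\ot n}\ot U$ for a simple $U$ and some $n\geq 1$. By semisimplicity, there is a nonzero natural transformation $id\to V^{\ot n}\ot -$. By (\ref{transform}), $k$ occurs in $V^{\ot n}\ot H_0$. Hence $k$ occurs in $V\ot E$, where $E$ is the direct sum of one simple module from each isomorphism class.

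Consider the two Markov chains on the set of classes of simple modules whose transition probabilities from $U$ to $V$ are
\[
\frac{[U\ot E:V]\dim V}{\dim U\dim E}\qquad \mbox{and}\qquad \frac{[E\ot U:V]\dim V}{\dim U\dim E}.
\]
For both, the probability of going from $k$ to $k$ in $n$ steps is $[E^{\ot n}:k]/(\dim E)^n$. The first chain is finite and irreducible by the previous paragraph, so these numbers have infinite sum. Therefore $k$ is recurrent for the second chain as well. Every $U$ is reached from $k$ in one step, so $k$ occurs in $E^{\ot m}\ot U$ for some $m$. For $W=V\ot E^{\ot m}$ we obtain
\[
\Hom _H(W,\Ad (\Hom (U,V)))\simeq \Hom _H(W\ot U,V)\neq 0,
\]
as required.
\end{proof}

For instance, the bialgebra of complex functions on a finite monoid is admissible only if the monoid is a group. In contrast, the next result shows that Theorem \ref{iso} applies to the coordinate ring of the monoid of $n\times n$ matrices.

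\begin{proposition}
Let $H$ be a commutative bialgebra in which no grouplike element is a zero divisor. Then $H$ is admissible.
\end{proposition}
\begin{proof}
We have $\Pi _V(u\ot f)(1)=u\ot f(1)$. So it suffices to show that $F\mapsto F(1)$ is a bijection $\Ad (V\ot H)\to V\ot H$ for every module $V$, including $V=k$. It is onto, because for $\xi \in V\ot H$ the map $g\mapsto (g\ot 1)\xi$ lies in $\Ad (V\ot H)$ by commutativity.

Suppose that $F(1)=0$, so that $F(h_1)h_2=0$ for all $h$. Let $(h^i)$ be a basis of a finite dimensional subcoalgebra, and write $\Delta (h^i)=\sum _lh^l\ot m_{li}$. Then $\sum _lF(h^l)m_{li}=0$ for all $i$, which implies $F(h^l)\det (m)=0$ for all $l$. The element $\det (m)$ is grouplike and $V\ot H$ is a free right module, so $F(h^l)=0$. Since $H$ is the union of such subcoalgebras, $F=0$.
\end{proof}

We turn to a construction that also gives finite dimensional examples. Let $K$ be any bialgebra, and denote its unit by $e$. Form the algebra $K\times ks\times kt$, in which $e,s,t$ are orthogonal idempotents with sum $1$. Let $H$ be obtained by adjoining elements $p,q,a,b,c$ subject only to
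\[
p=eps,\qquad q=tqe,\qquad a=tas,\qquad b=tbs,\qquad c=tcs.
\]
This is a tensor algebra over $K\times ks\times kt$, and
\begin{equation}
H=K\oplus Kp\oplus qK\oplus tHs\oplus ks\oplus kt,\qquad tHs=qKp\oplus ka\oplus kb\oplus kc.\label{peirce}
\end{equation}
The obvious maps from $K$ onto $Kp$, $qK$ and $qKp$ are bijective, so $\dim H=4\dim K+5$. Keep $\Delta$ and $\va$ on $K$, let $\va$ vanish on the other generators, and put
\begin{gather*}
\Delta (p)=e\ot p+p\ot e,\qquad \Delta (q)=e\ot q+q\ot e,\\
\Delta (y)=1\ot y+y\ot e+\omega _y\quad \mbox{for } y\in \{s,t,a,b,c\},
\end{gather*}
where
\begin{gather*}
\omega _s=\omega _t=0,\qquad \omega _a=s\ot q,\qquad \omega _b=t\ot p,\\
\omega _c=b\ot q-a\ot p-q\ot p+t\ot qp.
\end{gather*}

\begin{lemma}\label{bialg}
These formulas make $H$ a bialgebra. It has no antipode, and $K$ is a quotient bialgebra of $H$.
\end{lemma}
\begin{proof}
The elements $\Delta (e)=e\ot e$, $\Delta (s)$ and $\Delta (t)$ are orthogonal idempotents with sum $1\ot 1$. Inspecting each term shows that $\Delta (p)=\Delta (e)\Delta (p)\Delta (s)$, $\Delta (q)=\Delta (t)\Delta (q)\Delta (e)$ and $\Delta (y)=\Delta (t)\Delta (y)\Delta (s)$ for $y=a,b,c$. So $\Delta$ extends to an algebra map, as does $\va$. In particular,
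\[
\Delta (qp)=e\ot qp+qp\ot e+p\ot q+q\ot p.
\]
The counit axiom holds on all generators, and $\Delta$ is coassociative on $K$, $p$ and $q$. For the remaining generators, $(\Delta \ot id)\Delta (y)-(id\ot \Delta )\Delta (y)=\partial \omega _y$, where
\[
\partial \omega =(\Delta \ot id)(\omega )+\omega \ot e-1\ot \omega -(id\ot \Delta )(\omega ).
\]
We have $\partial (s\ot q)=\partial (t\ot p)=0$ and
\begin{align*}
\partial (b\ot q)&=t\ot p\ot q,& \partial (q\ot p)&=-(s+t)\ot q\ot p,\\
\partial (a\ot p)&=s\ot q\ot p,& \partial (t\ot qp)&=-t\ot p\ot q-t\ot q\ot p.
\end{align*}
Thus $\partial \omega _y=0$ in every case, and $H$ is a bialgebra. It has no antipode because the grouplike element $e$ is not invertible. Sending $s,t,p,q,a,b,c$ to zero defines a bialgebra surjection $H\to K$.
\end{proof}

\begin{lemma}\label{full}
For this bialgebra, the functor $L:\HM \to \HMH$ is fully faithful.
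\end{lemma}
\begin{proof}
Faithfulness is clear. For left modules $W$ and $V$, make $\Hom (W,V\ot H)$ an $H\ot H$-bimodule by
\[
\big((y\ot z)F(y'\ot z')\big)(w)=(y\ot z)F(y'\cdot w)(1\ot z').
\]
Write $yF$ and $Fy$ for $(y\ot 1)F$ and $F(y\ot 1)$. For $\phi \in \Hom (W,V)$, write $\phi \ot z$ for the map $w\mapsto \phi (w)\ot z$. The bimodule maps $L(W)\to L(V)$ are the maps $w\ot h\mapsto F(w)(1\ot h)$ with
\begin{equation}
\Delta (h)F=F\Delta (h)\quad \mbox{for all } h\in H.\label{commute}
\end{equation}
For such an $F$, the map $\gamma =(id\ot \va )F:W\to V$ is $H$-linear, and $L(\gamma )$ corresponds to $\gamma \ot 1$. Subtracting $\gamma \ot 1$, we may assume that $(id\ot \va )F=0$. We have to prove that $F=0$.

According to (\ref{peirce}), write
\[
F=F_0+F_1+F_2+F_3+\phi \ot s+\phi '\ot t,
\]
where $F_0,F_1,F_2,F_3$ take values in $V\ot K$, $V\ot Kp$, $V\ot qK$, $V\ot tHs$ respectively. For $h=s$ and $h=t$, after cancelling $\phi \ot s$ and $\phi '\ot t$, equation (\ref{commute}) reads
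\begin{gather*}
sF_0+sF_1=F_1+F_3+F_0s+F_2s,\\
F_2+F_3+tF_0+tF_1=F_0t+F_2t.
\end{gather*}
Comparing components gives
\begin{equation}
F_3=0,\qquad sF_1=F_1,\qquad F_2t=F_2,\qquad tF_0=F_0t.\label{step}
\end{equation}
The components in $V\ot tHs$ of (\ref{commute}) for $h=a$ and $h=b$ are
\[
\phi \ot a+(s\ot q)F_1=\phi '\ot a,\qquad \phi \ot b=\phi '\ot b+F_2(t\ot p).
\]
The terms involving $F_1$ and $F_2$ take values in $V\ot qKp$. Hence $\phi '=\phi$ and $sF_1=F_2t=0$. By (\ref{step}), $F=F_0+\phi \ot (s+t)$.

Next take the component of (\ref{commute}) in $V\ot qK$ for $h=a$ and $h=q$, and its component in $V\ot Kp$ for $h=b$. Cancelling $q$, respectively $p$, we get
\[
sF_0=\phi s\ot e,\qquad eF_0=\phi e\ot e,\qquad F_0t=t\phi \ot e.
\]
Since $(id\ot \va )F_0=0$, applying $id\ot \va$ gives $\phi s=\phi e=t\phi =0$. By (\ref{step}), it follows that $F_0=eF_0+sF_0+F_0t=0$.

Finally, the component in $V\ot qKp$ of (\ref{commute}) for $h=c$ is $t\phi \ot qp=\phi t\ot qp$. So $\phi t=0$, and $\phi =\phi (e+s+t)=0$.
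\end{proof}

\begin{theorem}\label{universal}
Every bialgebra $K$ is a quotient of an admissible bialgebra $H$ of dimension $4\dim K+5$ which has no preantipode. For this $H$ we have $H_0=k$ and
\[
A\diamond H_0\simeq (A\# H)^j\simeq A
\]
for every left $H$-module algebra $A$. In particular, over every field there is a non-Hopf bialgebra of dimension nine for which the conclusions of Theorem \ref{iso} hold.
\end{theorem}
\begin{proof}
Take $H$ as in Lemma \ref{bialg}. It is a bialgebra without antipode, so it has no preantipode. By Lemma \ref{full}, the unit $V\to \Ad (L(V))$ of the adjunction is bijective for every $V$. For $V=k$ this gives $H_0=k$. By (\ref{formpi}), $\Pi _V$ is then identified with this unit, so $H$ is admissible and Theorem \ref{iso} applies. For the last assertion take $K=k$.
\end{proof}

\begin{remark}{\em
For $K=k$, the algebra $H$ is the path algebra of an acyclic quiver. So Proposition \ref{semisimple} already fails in global dimension one, and the condition on $\Ad$ in Theorem \ref{main}(ii) cannot be omitted even in finite dimension. We have not decided whether exactness alone, or faithfulness alone, would suffice there. Nor do we have an intrinsic description of all admissible quasi-bialgebras. Theorem \ref{universal} shows that such a description cannot be a condition inherited by quotients.}
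\end{remark}

\begin{thebibliography}{99}
\bibitem{ap} H. Albuquerque, F. Panaite, On quasi-Hopf smash products and twisted tensor products of quasialgebras, arXiv:math/0611951.
\bibitem{arp} A. Ardizzoni, A. Pavarin, Preantipodes for dual quasi-bialgebras, arXiv:1012.1956.
\bibitem{bn} D. Bulacu, E. Nauwelaerts, Radford's biproduct for quasi-Hopf algebras and bosonization, {\sl J. Pure Appl. Algebra} {\bf 174} (2002), 1--42.
\bibitem{bpv} D. Bulacu, F. Panaite, F. Van Oystaeyen, Quasi-Hopf algebra actions and smash products, {\sl Comm. Algebra} {\bf 28} (2000), 631--651.
\bibitem{d} V. G. Drinfeld, Quasi-Hopf algebras, {\sl Leningrad Math. J.} {\bf 1} (1990), 1419--1457.
\bibitem{flp} J. Flake, R. Laugwitz, S. Posur, Projection formulas and induced functors on centers of monoidal categories, arXiv:2402.10094.
\bibitem{hn} F. Hausser, F. Nill, Integral theory for quasi-Hopf algebras, arXiv:math/9904164.
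\bibitem{kelly} G. M. Kelly, Doctrinal adjunction, in: {\sl Category Seminar}, Lecture Notes in Math. {\bf 420}, Springer, 1974, 257--280.
\bibitem{majid} S. Majid, Quantum double for quasi-Hopf algebras, {\sl Lett. Math. Phys.} {\bf 45} (1998), 1--9.
\bibitem{sak} \v{S}. Sak\'alo\v{s}, On categories associated to a quasi-Hopf algebra, arXiv:1402.1393.
\bibitem{sar1} P. Saracco, On the Structure Theorem for quasi-Hopf bimodules, arXiv:1501.06061.
\bibitem{sar2} P. Saracco, Antipodes, preantipodes and Frobenius functors, arXiv:1906.03435.
\bibitem{sch1} P. Schauenburg, Hopf modules and the double of a quasi-Hopf algebra, {\sl Trans. Amer. Math. Soc.} {\bf 354} (2002), 3349--3378.
\bibitem{sch2} P. Schauenburg, Two characterizations of finite quasi-Hopf algebras, arXiv:math/0207069.
\bibitem{ss} T. Shibata, K. Shimizu, Categorical aspects of cointegrals on quasi-Hopf algebras, arXiv:1812.03439.
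\bibitem{shi} K. Shimizu, Further results on the structure of (co)ends in finite tensor categories, arXiv:1801.02493.
\bibitem{tak} M. Takeuchi, Free Hopf algebras generated by coalgebras, {\sl J. Math. Soc. Japan} {\bf 23} (1971), 561--582.
\end{thebibliography}
\end{document}
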